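# Signed edge domination: the bound 6n/5 and an asymptotic form of Xu's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu conjectured that every simple graph of order $n$ has signed edge domination number at most $n-1$. The best previous general bound is $(4n-2)/3$. We improve it to $6n/5$. We also prove the bound $n+O(n/\delta^{1/4})$ for graphs of minimum degree $\delta$, so the conjecture holds asymptotically as $\delta\to\infty$.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph of order $n$. A *signing* is a map $f:E\to\{-1,1\}$. For any $x:E\to\mathbb R$, write $x(v)=\sum_{e\ni v}x(e)$, and call $x(E)=\sum_e x(e)$ the *weight* of $x$.

A signing is a *signed edge domination function* if its sum over the closed neighbourhood of each edge is at least $1$. Equivalently, $f(u)+f(v)-f(uv)\ge1$ for all $uv\in E$. The minimum weight of such a function is $\gamma_s'(G)$. A vertex is *even* or *odd* according to its degree, and $v_{\rm even}$ and $v_{\rm odd}$ count these vertices.

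### Previous results

Xu [8] conjectured that $\gamma_s'(G)\le n-1$, and proved $\gamma_s'(G)\le 11n/6-1$ in [9]. Karami, Khodkar and Sheikholeslami [5] improved the bound to $\lceil 3n/2\rceil$. They also proved the conjecture when all degrees have the same parity.

Dong, Ge and Yang [4] proved the conjecture for $v_{\rm even}\in\{1,2\}$. They also showed that
$$\gamma_s'(G)\le n+\tfrac12v_{\rm odd},\qquad\text{and}\qquad \gamma_s'(G)\le n-2+v_{\rm even}\ \text{ if } v_{\rm even}>0.$$
From these they deduced $\gamma_s'(G)\le(4n-2)/3$. To my knowledge, this is the best previous general bound.

### New results

Call a signing *good* if $f(v)\ge0$ for all $v$, and $f(u)+f(v)\ge2$ whenever $f(uv)=1$. This is the class $\mathcal F^0_{sed}$ of [4]. Every good signing is a signed edge domination function. So the minimum weight $\gamma^0(G)$ of a good signing satisfies $\gamma_s'(G)\le\gamma^0(G)$.

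**Theorem 1.** Every graph $G$ of order $n$ satisfies
$$\gamma_s'(G)\le\gamma^0(G)\le n+\min\left\{\frac{v_{\rm even}}3,\ \frac{v_{\rm odd}}2\right\}\le\frac{6n}5 .$$

The bounds $n+v_{\rm even}/3$ and $6n/5$ are new. The bound $n+v_{\rm odd}/2$ is the one from [4]. It follows from the same argument, and we include it to keep the proof self-contained.

**Theorem 2.** There is an absolute constant $c_0$ with the following property. Let $D\ge1$, and let $G$ be a graph of order $n$ in which at most $n/D$ vertices have degree less than $D$. Then
$$\gamma_s'(G)\le\gamma^0(G)\le\bigl(1+c_0D^{-1/4}\bigr)n .$$

In particular, $\gamma_s'(G)\le(1+o(1))n$ whenever the minimum degree tends to infinity, however slowly. No regularity or connectivity is assumed. The coefficient $1$ is best possible, since $\gamma_s'(K_{s,s+1})=2s=n-1$ for even $s\ge 2$ [1]. Xu's conjecture itself is not settled here.

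**Notation.** We write $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. We put $t^+=\max(t,0)$. For a function $b$ on $V$, we put $b(X)=\sum_{v\in X}b(v)$.

## 2. Signings with prescribed demands

We use Tutte's min–max formula for simple $\beta$-matchings ([7]; see [6, Theorem 33.1]). For $\beta:V\to\mathbb Z_{\ge0}$, the maximum size of a set $M\subseteq E$ with $d_M(v)\le\beta(v)$ for all $v$ equals
$$\min\Bigl(\beta(A)+e(B)+\sum_K\Bigl\lfloor\frac{\beta(K)+e(K,B)}2\Bigr\rfloor\Bigr).\tag{1}$$
The minimum is over partitions $V=A\cup B\cup C$, with empty parts allowed, and $K$ ranges over the components of $G[C]$.

A *demand* is a function $b:V\to\mathbb Z$ with $b(v)\le d(v)$ and $b(v)\equiv d(v)\pmod 2$ for all $v$. A signing *meets* $b$ if $f(v)\ge b(v)$ for all $v$.

**Lemma 3.** For every demand $b$, there are a signing $f$ meeting $b$ and a partition $V=A\cup B\cup C$ such that every component of $G[C]$ is non-bipartite and
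$$f(E)\le b(A)+\tfrac12b(C)-e(A)-e(B)-\tfrac12e(C,A\cup B)+q,\tag{2}$$
where $q$ is the number of components of $G[C]$.

*Proof.* Put $\beta=(d-b)/2$. Among the partitions attaining (1), choose one with $|C|$ minimum.

Suppose a component $K$ is bipartite, with classes $K_1,K_2$ (one may be empty). Moving $K_1$ to $A$ and $K_2$ to $B$ replaces the term of $K$ in (1) by $\beta(K_1)+e(K_2,B)$. The opposite move replaces it by $\beta(K_2)+e(K_1,B)$. These two integers sum to $\beta(K)+e(K,B)$, so one of the moves does not increase the expression. This contradicts the choice of $C$.

Let $f$ be negative exactly on a maximum set $M$. Then $f$ meets $b$, and
$$f(E)=|E|-2|M|\le|E|-2\beta(A)-2e(B)-\beta(C)-e(B,C)+q.$$
To obtain (2), substitute
$$2\beta(A)=2e(A)+e(A,B\cup C)-b(A),\qquad 2\beta(C)=2e(C)+e(C,A\cup B)-b(C).\qquad\square$$

## 3. Proof of Theorem 1

Let $O$ be the set of odd vertices. Call a set *admissible* if it is an independent set of even vertices, none of which has a neighbour of degree $1$. Choose an admissible set $Z$ maximizing
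$$\Phi(Z)=2|Z|-3|N(Z)\cap O|.$$
The empty set is admissible, so $\Phi(Z)\ge0$. By maximality, $Z$ contains all isolated vertices.

Let $P$ be the set of even vertices outside $Z$, and put $H=N(Z)\cap O$ and $L=O\setminus H$. Define
$$b=0\text{ on }Z,\qquad b=2\text{ on }P,\qquad b=3\text{ on }H,\qquad b=1\text{ on }L.$$
This is a demand, and $b(u)+b(v)\ge2$ for every edge $uv$. So every signing meeting $b$ is good.

Take $f,A,B,C,q$ from Lemma 3, and put $g=f(E)-n$. We prove
$$3g\le v_{\rm even}\qquad\text{and}\qquad 2g\le v_{\rm odd}.$$
Adding these gives $5g\le n$, which proves the theorem. For each inequality, we use the partition to build an admissible set and compare it with $Z$.

Write $P_A=P\cap A$, and similarly for other intersections. Let $c(v)$ equal $b(v)-1$ on $A$, equal $b(v)/2-1$ on $C$, and equal $-1$ on $B$. By (2),
$$g\le\sum_vc(v)-e(A)-\tfrac12e(C,A\cup B)+q.\tag{3}$$

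Let $\varphi$ equal $2$ on $Z$, $-3$ on $H$, and $0$ elsewhere, so that $\varphi(V)=\Phi(Z)$. Define
$$w_1=3c-\mathbf 1_{V\setminus O}+\mathbf 1_C+2\varphi,\qquad w_2=2c-\mathbf 1_O+\varphi.$$
Their values are as follows.

| | $w_1$ on $A$ | $w_1$ on $C$ | $w_1$ on $B$ | $w_2$ on $A$ | $w_2$ on $C$ | $w_2$ on $B$ |
|---|---|---|---|---|---|---|
| $Z$ | $0$ | $1$ | $0$ | $0$ | $0$ | $0$ |
| $P$ | $2$ | $0$ | $-4$ | $2$ | $0$ | $-2$ |
| $H$ | $0$ | $-7/2$ | $-9$ | $0$ | $-3$ | $-6$ |
| $L$ | $0$ | $-1/2$ | $-3$ | $-1$ | $-2$ | $-3$ |

Put $\Lambda=2|P_A|-2e(A)-3|O_B|$. For a component $K$ of $G[C]$, put $o_K=|O\cap K|$ and $e_K=e(K,A\cup B)$. Every component has at least three vertices, so $3q\le|C|$. Hence (3) and the table give
$$3g-v_{\rm even}+2\Phi(Z)\le\Lambda+|Z_C|-3|H_C|-\tfrac12|O_C|-\tfrac32e(A,C),\tag{4}$$
$$2g-v_{\rm odd}+\Phi(Z)\le\Lambda+\sum_K(2-2o_K-e_K).\tag{5}$$

### Admissible subsets of $P_A$

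Let $C_1$ be the set of vertices of $O_C$ with exactly one neighbour in $P_A$, and let $C_2$ be the set of those with at least two. Each such vertex also has a neighbour in $C$, so none has degree $1$. Let $B_1$ be the set of vertices of $B$ that have degree $1$ in $G$.

For $S\subseteq C_1$, obtain $X_S$ from $P_A$ by deleting:

- one end in $P_A$ of each edge of $G[A]$ that meets $P_A$;
- the neighbour in $P_A$, if there is one, of each vertex of $S\cup B_1$.

Then $X_S$ is independent and has no odd neighbour in $A$. Moreover,
$$N(X_S)\cap O\subseteq(O_B\setminus B_1)\cup C_2\cup(C_1\setminus S),\tag{6}$$
so $X_S$ is admissible. Since $|X_S|\ge|P_A|-e(A)-|S|-|B_1|$, we have
$$2|X_S|-3|O_B\setminus B_1|\ge\Lambda-2|S|.\tag{7}$$

### The inequality $3g\le v_{\rm even}$

Let $Y$ be the set of vertices of $Z_C$ with no neighbour in $A$. The set $X_{C_1}\cup Y$ is admissible, and the odd neighbours of $Y$ lie in $H_C\cup(O_B\setminus B_1)$. By (6), (7) and the choice of $Z$,
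$$\Phi(Z)\ge\Phi(X_{C_1}\cup Y)\ge\Lambda+2|Y|-3|H_C|-2|C_1|-3|C_2|.$$

On the other hand, $|O_C|\ge|C_1|$ and $e(A,C)\ge|Z_C\setminus Y|+|C_1|+2|C_2|$. So the right side of (4) is at most
$$\Lambda+|Y|-3|H_C|-2|C_1|-3|C_2|\le\Phi(Z).$$
Therefore $3g\le v_{\rm even}-\Phi(Z)\le v_{\rm even}$.

### The inequality $2g\le v_{\rm odd}$

Summing degrees over $K$ shows that $o_K\equiv e_K\pmod2$. Call $K$ *exceptional* if $o_K=e_K\le1$, and *ordinary* otherwise.

Put $t_K=2|C_1\cap K|+3|C_2\cap K|$. Then $t_K\le e_K+o_K$ and $t_K\le3o_K$. For ordinary $K$, these bounds and the parity condition give
$$2o_K+e_K-t_K\ge\max\{o_K,\ e_K-o_K\}\ge2.\tag{8}$$

Each exceptional $K$ contains an even vertex $z_K$ with no neighbour outside $K$ and no neighbour of degree $1$. To see this, take a cycle in $K$. The edge leaving $K$, if any, rules out at most one vertex of the cycle. The odd vertex $w$ of $K$, if any, rules out at most one more: $w$ itself if $d(w)\ge3$, and its neighbour if $d(w)=1$. So some vertex of the cycle remains.

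Let $S$ consist of the vertices of $C_1$ in ordinary components. The set
$$Z'=X_S\cup\{z_K:K\text{ exceptional}\}$$
is admissible. By (6), (7) and (8),
$$\Phi(Z)\ge\Phi(Z')\ge\Lambda-\sum_{K\text{ ordinary}}t_K+\sum_{K\text{ exceptional}}(2-3o_K)\ge\Lambda+\sum_K(2-2o_K-e_K).$$
Now (5) gives $2g\le v_{\rm odd}$. This proves Theorem 1. $\square$

**Remark.** The signing just constructed has nonnegative vertex sums and satisfies $f(u)+f(v)\ge2$ on *every* edge. For such signings, $6n/5$ is optimal. Indeed, in $K_{2k,3k}$ with $k$ odd, either all $3k$ even vertices have sum at least $2$, or all $2k$ odd vertices have sum at least $3$. In both cases the weight is at least $6k$. To prove Theorem 2 we must therefore allow adjacent vertices with small sums, and force the edges between them to be negative.

## 4. Two lemmas

The first lemma rounds a fractional signing while keeping prescribed edges negative.

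**Lemma 4.** Let $b$ be a demand and let $x:E\to[-1,1]$. Suppose that $M\subseteq E$ and $W'\subseteq V$ satisfy the following.

1. We have $x=-1$ on $M$, and $x(v)>b(v)-2$ for every end $v$ of an edge of $M$.
2. Every vertex outside $W'$ is joined to $W'$ by at least four edges $e$ with $|x(e)|\le\frac12$.

Then some signing $f$ meets $b$, is negative on $M$, and satisfies
$$f(E)\le x(E)+\sum_v\bigl(b(v)-x(v)\bigr)^++|W'|.$$

*Proof.* We first reduce to $M=\emptyset$. On $G-M$, let $b'=b+d_M$ and let $x'$ be the restriction of $x$. Then $b'(v)-x'(v)=b(v)-x(v)$, and $b'$ has the parity of $d_{G-M}$. At an end of an edge of $M$ we have $b'(v)<x'(v)+2\le d_{G-M}(v)+2$, so $b'(v)\le d_{G-M}(v)$ by parity. Thus $b'$ is a demand on $G-M$, and it suffices to treat $M=\emptyset$.

Apply Lemma 3, and let $y_v=1,\frac12,0$ on $A,C,B$ respectively. Then (2) reads
$$f(E)\le\sum_vy_vb(v)-\sum_{uv\in E}|y_u+y_v-1|+q.$$
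Also $\sum_vy_vx(v)=x(E)+\sum_{uv\in E}(y_u+y_v-1)x(uv)$. Hence
$$f(E)\le x(E)+\sum_v\bigl(b(v)-x(v)\bigr)^++q-\frac12\sum_{e}\bigl(1-|x(e)|\bigr),$$
where the last sum is over the edges between $C$ and $A\cup B$.

At most $|W'|$ components of $G[C]$ meet $W'$. Every other component sends at least four edges with $|x(e)|\le\frac12$ to $A\cup B$, and these cancel its contribution to $q$. $\square$

The second lemma expresses each edge of a graph $J$ through the other edges. Let $\widehat E(J)$ consist of $E(J)$ together with one loop at each vertex. For an edge $uv$ put $a_{uv}=\mathbf 1_u+\mathbf 1_v$, and for the loop $e$ at $v$ put $a_e=\mathbf 1_v$. For $\theta\in\mathbb R^{\widehat E(J)}$, let $\partial\theta=\sum_e\theta(e)a_e$ be its vector of vertex sums.

If $u$ is an end of $e\in E(J)$, exactly $d_J(u)$ elements of $\widehat E(J)\setminus\{e\}$ are incident with $u$. Let $\lambda^{u,e}$ equal $1/d_J(u)$ on these elements and $0$ elsewhere. All norms below are Euclidean.

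**Lemma 5.** For every simple graph $J$ there are vectors $\rho^e_J\in\mathbb R^{\widehat E(J)}$, one for each edge $e=uv$, such that $\rho_J^e(e)=0$,
$$\partial(\lambda^{u,e}+\lambda^{v,e}+\rho^e_J)=a_e,\qquad\text{and}\qquad\sum_{e\in E(J)}\|\rho^e_J\|^2\le36\sum_{v\in V(J)}\frac1{d_J(v)+1}.$$

The proof adapts Foster's identity for effective resistances and the local lower bound on resistance used by Coppersmith, Feige and Shearer [3].

*Proof.* We may assume that $J$ has no isolated vertices. Put
$$Q=\sum_{e\in\widehat E(J)}a_ea_e^{\mathsf T}=I+\sum_{e\in E(J)}a_ea_e^{\mathsf T}.$$
For an edge $e=uv$, let $Q_e=Q-a_ea_e^{\mathsf T}$ and $r_e=a_e^{\mathsf T}Q_e^{-1}a_e$. Since $Q_e\succeq I$, we have $r_e\le2$.

Define $\theta^e(e)=0$ and $\theta^e(e')=a_{e'}^{\mathsf T}Q_e^{-1}a_e$ for $e'\ne e$. Then $\partial\theta^e=a_e$ and $\|\theta^e\|^2=r_e$. Put $\rho^e_J=\theta^e-\lambda^{u,e}-\lambda^{v,e}$.

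Since $J$ is simple, $\lambda^{u,e}$ and $\lambda^{v,e}$ have disjoint supports. Also $\langle\theta^e,\lambda^{u,e}\rangle=1/d_J(u)=\|\lambda^{u,e}\|^2$, and likewise for $v$. Hence
$$\|\rho^e_J\|^2=r_e-\ell_e,\qquad\text{where }\ \ell_e=\frac1{d_J(u)}+\frac1{d_J(v)}.$$
In particular, $0\le\ell_e\le r_e\le2$.

The Sherman–Morrison formula gives $a_e^{\mathsf T}Q^{-1}a_e=r_e/(1+r_e)$. Summing over $E(J)$,
$$\sum_e\frac{r_e}{1+r_e}=\operatorname{tr}(I-Q^{-1})\le|V(J)|=\sum_e\ell_e.$$
Therefore
$$\frac19\sum_e(r_e-\ell_e)\le\sum_e\Bigl(\frac{r_e}{1+r_e}-\frac{\ell_e}{1+\ell_e}\Bigr)\le\sum_e\ell_e^2\le\sum_v\frac2{d_J(v)}\le\sum_v\frac4{d_J(v)+1}.\qquad\square$$

## 5. Proof of Theorem 2

We construct a fractional signing and round it with Lemma 4. A spanning forest gets the value $1$. Most other edges $uv$ get the value $-\xi_u\xi_v$, where the $\xi_v$ are random vertex signs. The resulting imbalance is corrected on the edges meeting a small random set $W$.

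Put $p=D^{-1/4}$. All implied constants are absolute.

### Step 1: a spanning forest

Let $F$ be a depth-first search spanning forest of $G$, with each tree rooted at a vertex of maximum degree in its component. A *leaf* means a non-root vertex with $d_F(v)=1$. Every edge of $G$ joins an ancestor to a descendant, so no two leaves are adjacent in $G$.

Each component contains a vertex of degree less than $D$ or has more than $D$ vertices. So the number $n_0$ of roots is at most $2n/D$.

Put $R=G-E(F)$, $m_v=d_R(v)+1$ and $h=\sum_v1/m_v$. At most $n/D$ vertices have $d_G(v)<D$, and at most $4n/D$ have $d_F(v)>D/2$. All other vertices have $m_v\ge D/2$. Hence
$$h\le7n/D=7p^4n.\tag{9}$$

Let $U$ consist of the even leaves and the odd non-root vertices with $d_F(v)=2$. Here even and odd still refer to degrees in $G$.

If the parent of a leaf is a non-root vertex of $F$-degree $2$, call the leaf and its parent a *couple*. The couples are pairwise disjoint. They are edges of $F$, so no couple is an edge of $R$.

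### Step 2: random choices

Choose uniform signs $\xi_v\in\{-1,1\}$ that are opposite within each couple and otherwise independent. Independently of these, put each vertex into a set $W$ with probability $p$, independently of the other vertices.

Let $k_v=1+|N_R(v)\cap W|$. For $X\sim{\rm Bin}(d,p)$ and an integer $j\ge1$, the binomial theorem gives
$$\mathbb E\frac1{(X+1)\cdots(X+j)}\le\frac1{p^j(d+1)\cdots(d+j)}.$$
Consequently,
$$\mathbb E\,k_v^{-j}\le\frac{j!}{(pm_v)^j}.\tag{10}$$

Let $R_0$ be the set of edges of $R$ with no end in $W$, and let $\Omega=\widehat E(R)\setminus R_0$. For $v\notin W$, let $\lambda^v\in\mathbb R^\Omega$ equal $1/k_v$ on the $k_v$ elements of $\Omega$ incident with $v$, and $0$ elsewhere. These vectors have pairwise disjoint supports.

For every edge $e=uv$ of $R$, let $\rho^e=\rho^e_J$ with $J=R[W\cup\{u,v\}]$, as constructed in Lemma 5. If $e\in R_0$, then $\lambda^{u,e}=\lambda^u$, $\lambda^{v,e}=\lambda^v$, and $\rho^e$ is supported in $\Omega$. Thus
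$$\partial(\lambda^u+\lambda^v+\rho^{uv})=a_{uv}\qquad(uv\in R_0).\tag{11}$$

We bound the vectors $\rho^e$ by a leave-one-out argument, of the kind used for leverage scores by Cohen et al. [2]. The vector $\rho^e$ does not depend on whether the ends of $e$ lie in $W$, and $k_v$ does not depend on whether $v\in W$. Applying Lemma 5 to $R[W]$, and then (10), we get
$$p^2\sum_{e\in E(R)}\mathbb E\|\rho^e\|^2=\mathbb E\sum_{e\in E(R[W])}\|\rho^e\|^2\le36\,\mathbb E\sum_{v\in W}\frac1{k_v}\le36h.\tag{12}$$

### Step 3: a fractional signing

For $v\notin W$, put
$$s_v=\xi_v\Bigl(\mathbf 1_U(v)+\sum_{u:\,uv\in R_0}\xi_u\Bigr).$$
Define two vectors in $\mathbb R^\Omega$ by
$$\phi=\sum_{v\notin W}s_v\lambda^v,\qquad\psi=\sum_{uv\in R_0}\xi_u\xi_v\rho^{uv}.$$
Let $z\in\mathbb R^{\widehat E(R)}$ equal $-\xi_u\xi_v$ on each $uv\in R_0$, and equal $\phi+\psi$ on $\Omega$. By (11),
$$\partial z=\sum_{v\in U\setminus W}\xi_v\,\partial\lambda^v=\tau+\sigma.$$
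Here $\tau(v)=\xi_v$ for $v\in U\setminus W$, and $\tau=0$ elsewhere. The vector $\sigma$ vanishes outside $W$, and
$$\sigma(w)=\sum_{v\in N_R(w)\cap(U\setminus W)}\frac{\xi_v}{k_v}\qquad(w\in W).$$

Define $x:E\to[-1,1]$ as follows. Put $x=1$ on $E(F)$ and $x=z$ on $R_0$. On each remaining edge $e$, let $x(e)$ be the point of $[-\frac12,\frac12]$ nearest to $z(e)$. The loops are discarded. Put
$$\varepsilon_v=|x(v)-d_F(v)-\tau(v)|.$$

**Claim.** $\mathbb E\sum_v\varepsilon_v=O(pn)$.

*Proof.* The errors come from $\sigma$, from discarding loops, and from truncation. For $t\ge0$ we have $(t-\frac14)^+\le\min(t^2,64t^4)$. So truncation changes the value on an edge $e$ by at most $64\phi(e)^4+\psi(e)^2$, and this affects two vertices. With the Cauchy–Schwarz inequality, we obtain
$$\sum_v\varepsilon_v\le\sqrt n\,\|\sigma\|+\sum_{v\notin W}\frac{|s_v|}{k_v}+\sqrt n\,\|\psi\|+128\sum_{v\notin W}\frac{s_v^4}{k_v^3}+2\|\psi\|^2.\tag{13}$$

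Fix $W$ and average over $\xi$. Call the couples and the remaining single vertices *blocks*. Distinct blocks have independent signs, and each block has at most two vertices. Hence
$$\mathbb E_\xi\|\sigma\|^2\le2\sum_v\frac{k_v-1}{k_v^2}\le2\sum_v\frac1{k_v}.$$

Each edge of $R_0$ joins two distinct blocks. The products $\xi_u\xi_v$ belonging to different pairs of blocks are orthogonal, and at most four edges join the same pair. Hence
$$\mathbb E_\xi\|\psi\|^2\le4\sum_{e\in R_0}\|\rho^e\|^2.$$
By (12), this gives $\mathbb E\|\psi\|^2\le144h/p^2$.

In the sum defining $s_v$, two terms from the same couple cancel. By symmetry, the constant term, if present, may be replaced by an independent sign without changing the distribution of $|s_v|$. So $|s_v|$ is distributed as the absolute value of a sum of at most $m_v$ independent signs. Thus $\mathbb E_\xi|s_v|\le\sqrt{m_v}$ and $\mathbb E_\xi s_v^4\le3m_v^2$.

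Now average (13) over $W$ as well, using (10) and $\sum_vm_v^{-1/2}\le\sqrt{nh}$. This gives
$$\mathbb E\sum_v\varepsilon_v\le\sqrt{\frac{2nh}p}+\frac{13\sqrt{nh}}p+\frac{2304\,h}{p^3}+\frac{288\,h}{p^2},$$
which is $O(pn)$ by (9). $\square$

### Step 4: the demands

Let
$$T=\{v\in U\setminus W:\ \xi_v=-1,\ \varepsilon_v<2\}.$$
Let $b_0(v)$ be the largest integer that is at most $\min(d_G(v),3)$ and has the parity of $d_G(v)$. Define
$$b(v)=\begin{cases}1&\text{if $v$ is an odd leaf},\\ b_0(v)-2&\text{if }v\in T,\\ b_0(v)&\text{otherwise.}\end{cases}$$
This is a nonnegative demand. On $U$ we have $b_0=d_F+1$. Every non-root vertex outside $U$ has $b(v)\le d_F(v)$.

Let $M$ be the set of edges of $R$ with both ends in $T$. *Every signing that meets $b$ and is negative on $M$ is good.* To prove this, it suffices to show that each edge $uv$ with $b(u)=0$ and $b(v)\le1$ lies in $M$.

Since $u$ is not isolated, it is an even leaf in $T$. The root of its component therefore has degree at least $2$, and so has demand at least $2$. Thus $v$ is not a root. It is not a leaf either, since leaves are nonadjacent. Hence $b_0(v)\ge2$, which forces $v\in T$ and $d_F(v)=2$. If $uv$ were an edge of $F$, then $\{u,v\}$ would be a couple, contradicting $\xi_u=\xi_v=-1$. So $uv\in M$.

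Next we bound the shortfall of $x$. The quantity $b(v)-d_F(v)-\tau(v)$ can be positive only in three cases:

- $v$ is a root, and it is at most $3$;
- $v\in U\cap W$, and it equals $1$;
- $v\in U\setminus(W\cup T)$ with $\xi_v=-1$, and it equals $2\le\varepsilon_v$.

Consequently,
$$\sum_v\bigl(b(v)-x(v)\bigr)^+\le2\sum_v\varepsilon_v+|W|+3n_0.\tag{14}$$

### Step 5: rounding

We have $x=-1$ on $M$. For $v\in T$ we have $|x(v)-b(v)|=\varepsilon_v<2$. So condition 1 of Lemma 4 holds.

Condition 2 holds for $W'=W\cup\{v:k_v\le4\}$, because $|x|\le\frac12$ on all edges of $R$ that meet $W$. By (10) and Markov's inequality,
$$\mathbb E|W'|\le pn+4h/p=O(pn).$$

Finally,
$$x(E)=\frac12\sum_vx(v)\le|E(F)|+\frac12\sum_v\tau(v)+\frac12\sum_v\varepsilon_v.$$
By Lemma 4 and (14), every outcome of the random choices satisfies
$$\gamma^0(G)\le n+\frac12\sum_v\tau(v)+\frac52\sum_v\varepsilon_v+|W|+|W'|+3n_0.$$
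Take expectations. We have $\mathbb E\tau(v)=0$ for all $v$, and each of the last four terms has expectation $O(pn)$. Thus $\gamma^0(G)\le n+O(nD^{-1/4})$, which proves Theorem 2. $\square$
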